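# The coloured spine of an ample ℓ-permutation group is an elementary invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Wilson proved, under four hypotheses, that elementarily equivalent transitive lattice-ordered permutation groups have elementarily equivalent coloured spines. We remove three of the hypotheses and weaken the fourth to ampleness. We also prove a version in the pure language of groups. For full automorphism groups and unrestricted wreath products we strengthen the conclusion to equivalence in full second-order logic, and we show that this is best possible. As an application we classify the automorphism groups of countable transitive chains up to elementary equivalence.

## 1. Introduction

An *ℓ-permutation group* $(G,\Omega)$ is a group of automorphisms of a chain $\Omega$ that is closed under pointwise maximum $\vee$ and minimum $\wedge$. Groups act on the right. Throughout, $G$ is transitive and $|\Omega|>1$. For $U\subseteq\Omega$ put
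$$\operatorname{st}(U)=\{g:Ug=U\},\qquad \operatorname{rst}(U)=\{g:\operatorname{supp}g\subseteq U\}.$$

An *o-block* is a convex block of imprimitivity. For $\alpha\ne\beta$, the least o-block $\Delta(\alpha,\beta)$ containing both points is called a *node*, and $T$ denotes the set of nodes. The $G$-orbits on $T$ are the *levels*. Inclusion of nodes makes them into a chain $K$, the *spine*.

A node $\Delta$ is partitioned by the maximal o-blocks properly contained in it, its *children*. The group $G_\Delta$ induced by $\operatorname{st}(\Delta)$ on the chain $\pi(\Delta)$ of children is the *component* at $\Delta$. It is an o-primitive ℓ-permutation group, and up to isomorphism it depends only on the level of $\Delta$.

We use three colourings of the spine.

* $\mathfrak C_\ell(G)$ is $(K,<)$ with a unary predicate for each sentence of the language of ℓ-groups. The predicate holds at the levels whose components satisfy the sentence. This is the coloured chain of [GW1].
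* $\mathfrak C(G)$ is defined in the same way using sentences of the language of groups.
* $\mathfrak C^\circ(G)$ is defined like $\mathfrak C(G)$, except that the component at the least level, if there is one, is replaced by its quotient by its centre.

Following [GW1], $G$ is *ample* if for each node $\Delta$ some element of $\operatorname{rst}(\Delta)$ moves a child of $\Delta$. It is *abundant* if for each node $\Delta$ every element of $\operatorname{st}(\Delta)$ agrees on $\Delta$ with an element of $\operatorname{rst}(\Delta)$. Abundant groups are ample. A chain $\Omega$ is *transitive* if $\operatorname{Aut}(\Omega)$ is transitive, and then $\operatorname{Aut}(\Omega)$ is abundant.

### Previous results

The strongest general result known to me is the following.

**Theorem (Glass–Wilson [GW1, Theorem A]).** *Suppose that $G\equiv H$ as ℓ-groups and that*

1. *$G$ and $H$ are abundant;*
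2. *in both groups, every bounded interval of a minimal node supports a non-identity element;*
3. *every component of $G$ has an irreducible element, that is, an element $>1$ that is not the join of two disjoint elements $>1$.*

*Then the spines are elementarily equivalent. Suppose also that*

4. *$G$ is controlled: an element supported in a child of a non-minimal node is supported in a node contained in that child.*

*Then $\mathfrak C_\ell(G)\equiv\mathfrak C_\ell(H)$.*

These hypotheses are restrictive. Condition 2 forces a least component to be o-2-transitive with non-identity elements of bounded support. Condition 3 can fail [GM]. For a full automorphism group, condition 4 forces every non-least level to have a predecessor [GW1, §7].

In the language of groups, Glass and Wilson [GW2] later showed that o-primitivity is a first-order property of "fully depressible" groups. Extending Gurevich and Holland [GH], they deduced:

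> **(R)** If $\Lambda$ is a transitive chain and $\operatorname{Aut}(\Lambda)\equiv\operatorname{Aut}(\mathbb R)$ as groups, then $\Lambda\cong\mathbb R$.

McCleary and Rubin [MR], building on work of Giraudet and Rubin, interpret the action on a dense subset of the Dedekind completion in the abstract group, for locally moving, 2-interval-transitive groups.

### New results

**Theorem A.** *If $G$ and $H$ are ample and $G\equiv H$ as ℓ-groups, then $\mathfrak C_\ell(G)\equiv\mathfrak C_\ell(H)$. Indeed $T$, the action on $T$, the spine and the family of components are interpretable without parameters, by the same formulas in all ample groups.*

**Theorem B.** *If $G$ and $H$ are ample and $G\equiv H$ as groups, then $\mathfrak C^\circ(G)\equiv\mathfrak C^\circ(H)$. In particular, their spines are elementarily equivalent.*

Under condition 2 a least component has trivial centre, so in that case $\mathfrak C^\circ=\mathfrak C$.

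An *antichain* is a set of pairwise disjoint nodes. Say that $G$ *admits gluing* if, for every antichain $\mathcal A$ and all choices of $g_\Gamma\in\operatorname{rst}(\Gamma)$ for $\Gamma\in\mathcal A$, the group $G$ contains the permutation that agrees with $g_\Gamma$ on each $\Gamma$ and is the identity elsewhere. Full automorphism groups admit gluing. So do the unrestricted Wreath products of [HM]. Write $\equiv_2$ for equivalence in full second-order logic.

**Theorem C.** *If $G$ and $H$ are ample and admit gluing, then Theorems A and B hold with $\equiv_2$ in their conclusions. If $G$ and $H$ are the full automorphism groups of transitive chains and $G\equiv H$ as groups, then $\mathfrak C(G)\equiv_2\mathfrak C(H)$.*

For a chain $K$, let $\mathbb Z^{(K)}$ be the set of finitely supported functions $K\to\mathbb Z$. Order it by comparing two functions $\alpha,\beta$ at the greatest coordinate $v(\alpha,\beta)$ where they differ. Define $\mathbb R^{(K)}$ similarly. Let $W_K$ be the group of order-automorphisms of $\mathbb Z^{(K)}$ that preserve $v$. It is ample, admits gluing and has spine $K$ (§6). Products of chains are ordered with the first coordinate dominant.

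**Theorem D.** *The following hold both in the language of groups and in that of ℓ-groups.*

1. *For non-empty chains $K,L$, we have $W_K\equiv W_L$ if and only if $K\equiv_2L$.*
2. *For ordinals $\mu,\nu$ and $i,j\in\{0,1\}$,*
$$\operatorname{Aut}(\mathbb Q^i\times\mathbb Z^{(\mu)})\equiv\operatorname{Aut}(\mathbb Q^j\times\mathbb Z^{(\nu)})\iff i=j\text{ and }\mu\equiv_2\nu .$$

Part 1 shows that no equivalence of spines finer than $\equiv_2$ can be concluded in Theorem C. Part 2 covers all countable transitive chains, since by Morel's theorem [Mo] these are the chains $\mathbb Q^i\times\mathbb Z^{(\mu)}$ with $\mu$ countable.

Sections 5 and 6 contain further consequences, including an extension of (R) to lexicographic powers of $\mathbb R$. Section 7 shows that ampleness, the central quotient in Theorem B, closure under the lattice operations, and gluing cannot be omitted.

**Sources of ideas.** The use of non-commuting conjugates, double centralizers, and subgroups that commute with their distinct conjugates comes from Wilson [W] and from [GW1, GW2]. Positive parts of commutators are used in [GW2]. The strategy of first defining disjointness of supports is Rubin's (see [MR]). His theorem requires a locally moving action, which we do not assume.

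## 2. Preliminaries

We write $g^f=f^{-1}gf$, $[f,g]=f^{-1}g^{-1}fg$ and $|g|=g\vee g^{-1}$. The centralizer of $Y$ in $G$ is $C(Y)$, and $C^2(Y)=C(C(Y))$. An element $g$ *moves* a block $U$ if $Ug\ne U$.

The following facts are standard [G, Chapter 3].

* Two o-blocks that meet are nested, and every non-singleton o-block contains a node.
* Each point lies in exactly one node of each level.
* Each node $\Delta$ has infinitely many children, and every o-block properly contained in $\Delta$ lies in a child.
* A node is minimal if and only if its level is least, if and only if its children are singletons.
* If $U,U'$ are disjoint o-blocks, $\alpha\in U$ and $\beta\in U'$, then $\Delta(\alpha,\beta)$ is the least o-block containing $U\cup U'$. We call it their *join*.

Let $v(\alpha,\beta)$ be the level of $\Delta(\alpha,\beta)$, and put $v(\alpha,\alpha)=-\infty$. Then $v$ is a $G$-invariant ultrametric. An element $g$ moves the node of level $k$ containing $\alpha$ exactly when $v(\alpha,\alpha g)>k$.

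We need McCleary's classification of o-primitive groups.

**Theorem 2.1** ([Mc]; see also [G, Chapter 4 and Lemma 1.10.1]). *A transitive o-primitive ℓ-permutation group $(P,\Sigma)$ is of one of the following types.*

* **(I)** *$P$ is a subgroup of $\mathbb R$ acting on itself by translation.*
* **(II)** *$\Sigma$ is dense and $P$ is transitive on increasing $n$-tuples for every $n$.*
* **(III)** *$\Sigma$ is dense, and its Dedekind completion $\bar\Sigma$ has an automorphism $t>1$ that commutes with $P$ and whose orbits are unbounded in both directions. For each $\sigma\in\Sigma$, the stabilizer $P_\sigma$ is transitive on increasing pairs in $\Sigma\cap(\sigma,\sigma t)$, and it induces on this interval some non-identity element of bounded support.*

**From now until §7, $G$ is ample.**

**Lemma 2.2.**

1. *For every $U\subseteq\Omega$, the orbits of $\operatorname{rst}(U)$ are convex. If $U$ is a block, the orbits contained in $U$ are o-blocks.*
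2. *For each node $\Delta$, the group $\operatorname{rst}(\Delta)$ is transitive on $\Delta$.*
3. *If $\Delta$ is a node, $g\in\operatorname{st}(\Delta)$ and $F\subseteq\Delta$ is finite, then some element of $\operatorname{rst}(\Delta)$ agrees with $g$ on $F$.*

*Proof.* (1) Suppose $\alpha<\beta<\alpha r$ with $r\in\operatorname{rst}(U)$, and choose $g\in G$ with $\alpha g=\beta$. Then $(g\vee1)\wedge(r\vee1)$ lies in $\operatorname{rst}(U)$ and maps $\alpha$ to $\beta$. The second assertion follows because $\operatorname{rst}(U)$ is normal in $\operatorname{st}(U)$.

(2) By ampleness some orbit meets two children. It is an o-block, so it equals $\Delta$.

(3) For $\alpha\in F$ choose $r_\alpha\in\operatorname{rst}(\Delta)$ with $\alpha r_\alpha=\alpha g$, and put $u=\bigvee_{\alpha\in F}|r_\alpha|$. Then $\alpha u^{-1}\le\alpha g\le\alpha u$ for $\alpha\in F$. So $(g\wedge u)\vee u^{-1}$ agrees with $g$ on $F$, and it fixes every point outside $\Delta$. ∎

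Call $h\in\operatorname{rst}(\Delta)$ *wide in* $\Delta$ if for all $\beta,\gamma\in\Delta$ some conjugate of $h$ moves both $\beta$ and $\gamma$.

**Lemma 2.3.** *Every node $\Delta$ has a wide element.*

*Proof.* In types I and II, take any $h\in\operatorname{rst}(\Delta)$ that moves a child. In type I it moves every child. In type II it moves at least two children, and so some conjugate moves any two prescribed children.

In type III, use Lemma 2.2(2) to choose $h\in\operatorname{rst}(\Delta)$ with $\Pi h>\Pi t$ for some child $\Pi$. Any child $\Pi'$ satisfies $\Pi t^n\le\Pi'\le\Pi t^{n+1}$ for some $n$. Then $\Pi'h\ge\Pi ht^n>\Pi t^{n+1}\ge\Pi'$. So $h$ moves every child. ∎

## 3. Recovering the tree from disjointness

Write $f\perp g$ if $f$ and $g$ have disjoint supports. For $Y\subseteq G$ put $Y^\perp=\{f:f\perp y\text{ for all }y\in Y\}$, and let $\operatorname{supp}Y$ be the union of the supports of the elements of $Y$. Thus $Y^\perp=\operatorname{rst}(\Omega\setminus\operatorname{supp}Y)$.

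**Proposition 3.1.** *The ordered set $T$, the action of $G$ on it, and the spine are interpretable in $(G,\cdot,\perp)$. The relation "$g$ fixes every child of $\Delta$" is definable in this interpretation. The formulas have no parameters and do not depend on $G$.*

*Proof.* For $h\ne1$ put
$$D_h=\{h^g:g\in G,\ h^g\not\perp h\},\qquad R_h=D_h^{\perp\perp},\qquad U_h=\operatorname{supp}R_h .$$
Then $h\in R_h=\operatorname{rst}(U_h)$. Call $h$ *good* if it satisfies these two first-order conditions:

* (i) for each $g\in G$, either $R_h^g=R_h$ or $R_h^g\subseteq R_h^\perp$;
* (ii) for all $x,y\in R_h\setminus\{1\}$ there is $r\in R_h$ with $x^r\not\perp y$.

*Step 1: if $h$ is good, then $U_h$ is a non-singleton o-block.* By (i), $U_h$ is a block. By Lemma 2.2(1), the orbits of $R_h$ on $U_h$ are o-blocks, and none is a singleton. Each contains a node, and therefore supports a non-identity element of $R_h$. By (ii) there is only one orbit.

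*Step 2: every node $\Delta$ is $U_h$ for some good $h$.* Let $h$ be wide in $\Delta$. If $h^g\not\perp h$ then $\Delta g=\Delta$, so $\operatorname{supp}D_h\subseteq\Delta$. Wideness, applied with $\gamma\in\operatorname{supp}h$, gives equality. Hence $D_h^\perp=\operatorname{rst}(\Omega\setminus\Delta)$. By Lemma 2.2(2), applied to the other translates of $\Delta$, this group has support $\Omega\setminus\Delta$. So $R_h=\operatorname{rst}(\Delta)$ and $U_h=\Delta$. Condition (i) holds because $\Delta$ is a block, and (ii) holds by Lemma 2.2(2).

*Step 3: defining $T$.* We have $U_h\subseteq U_k$ if and only if $R_h\subseteq R_k$, and $U_hg=U_{h^g}$. So the family $\mathcal F=\{U_h:h\text{ good}\}$ is interpretable, together with inclusion and the action.

A member of $\mathcal F$ is a node if and only if it is minimal in $\mathcal F$ or is the least upper bound in $\mathcal F$ of two incomparable members. Indeed, the minimal members of $\mathcal F$ are the minimal nodes, because each member contains a node. Incomparable members are disjoint, so their least upper bound is their join, which is a node. Conversely, a non-minimal node is the join of two nodes lying in different children.

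This interprets $T$. The spine is the set of orbits on $T$, with the induced order.

*Step 4: the kernels.* If $\Delta$ is minimal, then $g$ fixes all its children exactly when $g\in\operatorname{rst}(\Delta)^\perp$.

Suppose $\Delta$ is not minimal. Then each child contains a node. Two nodes properly contained in $\Delta$ lie in the same child if and only if some node properly contained in $\Delta$ contains both. So $g$ fixes all children exactly when, for every node $\Gamma\subsetneq\Delta$, there is a node $\Gamma'$ with $\Gamma\cup\Gamma g\subseteq\Gamma'\subsetneq\Delta$. ∎

**Proof of Theorem A.** We have $f\perp g$ if and only if $|f|\wedge|g|=1$, so Proposition 3.1 applies in the language of ℓ-groups. The surjection $\operatorname{st}(\Delta)\to G_\Delta$ is a homomorphism of ℓ-groups, and its domain and kernel are uniformly definable from $\Delta$. Hence for each sentence $\sigma$, the condition $G_\Delta\models\sigma$ is expressed by a formula independent of $G$. Every sentence about $\mathfrak C_\ell(G)$ therefore translates, uniformly, into a sentence about $G$. ∎

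## 4. The language of groups

### 4.1 Non-commuting conjugates

Say that $d$ *displaces* a set $U$ if $Ud\cap U=\varnothing$.

**Lemma 4.1.** *In any ℓ-permutation group, let $x>1$ and let $d$ displace $\operatorname{supp}x$. Then every element that commutes with $[d,x]$ commutes with $x$. In particular, an element that commutes with both $d$ and $d^x$ commutes with $x$, and $[d,d^x]\ne1$.*

*Proof.* We have $[d,x]=d^{-1}d^x=(x^{-1})^dx$, and $(x^{-1})^d$ and $x$ have disjoint supports. So $[d,x]\vee1=x$. Conjugation preserves $\vee$, which gives the first two assertions. The last follows because $d$ does not commute with $x$. ∎

**Lemma 4.2.** *Let $(P,\Sigma)$ be a transitive o-primitive ℓ-permutation group, and let $a,b,c\in P$ be non-central. Then some conjugate of $c$ commutes with neither $a$ nor $b$.*

*Proof.* Type I does not occur, as $P$ is non-abelian.

*Type II.* Supports of non-identity elements are infinite. So we can choose $\alpha,\beta$ such that $F=\{\alpha,\alpha a,\beta,\beta b\}$ has four elements. Choose a strictly increasing map $\varphi:F\to\Sigma$ whose image lies above $F$. By density we may adjust its values at $\alpha a$ and $\beta b$ so that
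$$(\alpha a)\varphi\ne(\alpha\varphi)a,\qquad(\beta b)\varphi\ne(\beta\varphi)b .$$
Replacing $c$ by $c^{-1}$ if necessary, take $\gamma$ with $\gamma<\gamma c$, and take a four-element set $F_0\subseteq[\gamma,\gamma c)$. Then $F_0c$ lies above $F_0$. By transitivity on increasing 8-tuples there is $g$ with $F_0g=F$ and $F_0cg=F\varphi$. Now $c^g$ agrees with $\varphi$ on $F$, so it commutes with neither $a$ nor $b$.

This argument used only $a,b,c\ne1$. So it also shows that groups of type II have trivial centre.

*Type III.* The group $P$ acts by homeomorphisms on the circle $S=\bar\Sigma/\langle t\rangle$, a Hausdorff space without isolated points. We record three properties.

(a) *Non-central elements act non-trivially on $S$.* Suppose $f$ acts trivially. Fix $\sigma$ and write $\sigma f=\sigma t^n$. Then $ft^{-n}$ preserves each interval $[\sigma t^m,\sigma t^{m+1})$, and these intervals map injectively to $S$. So $f=t^n$, which is central.

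(b) *Every non-empty open $V\subseteq S$ contains the image of the support of some $x>1$.* Choose $\sigma\in\Sigma$ lying over $V$, and $y\in P_\sigma$ with non-empty bounded support in $(\sigma,\sigma t)$. After conjugating in $P_\sigma$, we may assume that this part of the support is so close to $\sigma$ that it lies over $V$. Since $y$ commutes with $t$, we can take $x=|y|$.

(c) *If $Y\subseteq S$ is not dense and $V\ne\varnothing$ is open, then $Yg\subseteq V$ for some $g\in P$.* Both $\Sigma$ and $\Sigma t$ are dense in $\bar\Sigma$. So there are $\sigma,\tau\in\Sigma$ with $\sigma<\tau<\sigma t$ such that the image of $[\tau,\sigma t]$ misses $Y$. Then $Y$ lies in the image of $(\sigma,\tau)$. By Theorem 2.1, $P$ is transitive on the pairs in $\Sigma$ satisfying $\sigma<\tau<\sigma t$. Map our pair to one that spans an interval lying over $V$.

By (a), the supports of $a$ and $b$ in $S$ are infinite. So there are non-empty open sets $V_1,V_2$ such that $V_1,V_1a,V_2,V_2b$ are pairwise disjoint. By (b), choose $x_i>1$ supported over $V_i$, and put $x=x_1x_2$. Neither $a$ nor $b$ preserves $\operatorname{supp}x$, so neither commutes with a positive power of $x$.

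By (a), $c$ displaces a non-empty open subset of $S$. By (c), some conjugate $d$ of $c$ displaces $V_1\cup V_2$, and hence $\operatorname{supp}x$. Each of $d,d^x,d^{x^2}$ then displaces $\operatorname{supp}x$. By Lemma 4.1, an element that commutes with two of them commutes with $x$ or $x^2$. So each of $a,b$ commutes with at most one of the three, and one of the three commutes with neither. ∎

If $\xi$ is a minimal node, then
$$C(\operatorname{rst}(\xi))=\{f\in\operatorname{st}(\xi): f\text{ induces a central element of }G_\xi\}.\tag{1}$$
The inclusion $\supseteq$ is clear. An element that moves $\xi$ cannot centralize $\operatorname{rst}(\xi)\neq1$. If $f,g\in\operatorname{st}(\xi)$ and $\alpha fg\ne\alpha gf$ for some $\alpha\in\xi$, then Lemma 2.2(3) lets us replace $g$ by an element of $\operatorname{rst}(\xi)$. This proves (1). The same lemma shows that $\operatorname{rst}(\xi)$ is non-abelian if $G_\xi$ is.

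For $b\in G$ define
$$Y_b=\{b\}\cup\{b^g:g\in G,\ [b,b^g]\ne1\}.$$

**Lemma 4.3.** *Let $\Gamma$ be a node. Suppose either that $b$ moves $\Gamma$, or that $\Gamma$ is minimal and $b\notin C(\operatorname{rst}(\Gamma))$. Then $C(Y_b)\le C(\operatorname{rst}(\Gamma))$.*

*Proof.* Let $f\in C(Y_b)$.

Suppose $b$ moves $\Gamma$, and let $1<x\in\operatorname{rst}(\Gamma)$. By Lemma 4.1, $b^x\in Y_b$, and so $f$ commutes with $x$. Such elements $x$ generate $\operatorname{rst}(\Gamma)$.

Otherwise $\Gamma$ is minimal, $\Gamma b=\Gamma$, and $b$ induces a non-central element of $G_\Gamma$. A failure of $b^g$ to commute on $\Gamma$ with a given element is witnessed by finitely many values of $g$. So by Lemma 2.2(3), the conjugating element in Lemma 4.2 can be taken in $\operatorname{rst}(\Gamma)$.

In particular, $[b,b^r]\ne1$ for some $r\in\operatorname{rst}(\Gamma)$. Then $f$ commutes with the non-identity element $b^{-1}b^r$ of $\operatorname{rst}(\Gamma)$, so $\Gamma f=\Gamma$. If $f$ induced a non-central element of $G_\Gamma$, Lemma 4.2 would give a conjugate of $b$ commuting with neither $b$ nor $f$. This contradicts $f\in C(Y_b)$. Now apply (1). ∎

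### 4.2 Three cases

Exactly one of the following holds.

* **Case N:** there is no least level.
* **Case P:** there is a least level and its component is non-abelian.
* **Case A:** there is a least level and its component is abelian.

In Case N put $X=\Omega$. In the other cases let $X$ be the chain of minimal nodes. Let $\bar G$ be the group induced by $G$ on $X$. In Cases P and A, either $X$ is a single point, or $(\bar G,X)$ is an ample ℓ-permutation group whose nodes correspond to the non-minimal nodes of $G$, with the same components.

Write $f\perp_Xg$ if no point of $X$ is moved by both $f$ and $g$. We shall show that the three cases can be distinguished, and $\perp_X$ defined, in the language of groups.

**Lemma 4.4.** *Let $A=\{a\in G:[a,a^g]=1\text{ for all }g\in G\}$. Case A holds if and only if $C(A)$ is abelian. In that case*
$$f\perp_Xg\iff[[f,a],g]=1\text{ for all }a\in A.$$

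*Proof.* By Lemma 4.1, an element of $A$ moves no node.

In Case N every non-identity element moves a node. So $A=\{1\}$, and $C(A)=G$ is non-abelian. In Case P, Lemma 4.2 shows that elements of $A$ act centrally on each minimal node $\xi$. So $C(A)$ contains the non-abelian group $\operatorname{rst}(\xi)$.

In Case A, the kernel of the action on $X$ embeds in a product of abelian components. It is therefore an abelian normal subgroup, and so it equals $A$. It contains $\operatorname{rst}(\xi)$ for all $\xi\in X$, so $C(A)=A$ by (1).

We prove the displayed equivalence. For $a\in A$, the element $[f,a]\in A$ is trivial on each $\xi$ fixed by $f$, since $G_\xi$ is abelian. If $f\perp_Xg$, then $g$ stabilizes each remaining $\xi$ and commutes there with $[f,a]$. Hence $[[f,a],g]=1$. Conversely, suppose $f$ and $g$ both move $\xi$, and take $1<a\in\operatorname{rst}(\xi)$. Then $g$ does not commute with $a$, so by Lemma 4.1 it does not commute with $[f,a]$. ∎

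For the next two lemmas assume Case N or P. Put $T_0=T$ in Case N and $T_0=X$ in Case P. For $\Gamma\in T_0$ the group $\operatorname{rst}(\Gamma)$ is non-abelian. In Case N this is because it contains both $\operatorname{rst}(\Gamma')$ and an element moving $\Gamma'$, for any node $\Gamma'\subsetneq\Gamma$.

**Lemma 4.5.** *For each $\Delta\in T_0$ there is $h$ with $C(Y_h)=C(\operatorname{rst}(\Delta))$.*

*Proof.* If $h\in\operatorname{rst}(\Delta)$ then $Y_h\subseteq\operatorname{rst}(\Delta)$, because $h^g$ commutes with $h$ whenever $\Delta g\ne\Delta$. So it suffices to find such an $h$ with $C(Y_h)\le C(\operatorname{rst}(\Delta))$. In Case P, any non-central element of $\operatorname{rst}(\Delta)$ will do, by Lemma 4.3.

In Case N let $h$ be wide in $\Delta$. We show that $C(Y_h)$ fixes $\Delta$ pointwise. Suppose instead that $f\in C(Y_h)$ moves $\beta\in\Delta$.

Choose $\gamma\in\operatorname{supp}h$ and a conjugate $d$ of $h$ that moves $\beta$ and $\gamma$. Take a node $\Gamma\ni\gamma$ of level below $v(\gamma,\gamma h)$, $v(\gamma,\gamma d)$ and $v(\beta,\beta d)$, and take $1<x\in\operatorname{rst}(\Gamma)$. Since $h$ does not commute with $x$, Lemma 4.1 shows that it fails to commute with $d$ or with $d^x$. These two elements induce the same permutation of the nodes at the level of $\Gamma$, so both move $\beta$. We may therefore assume that $[h,d]\ne1$ and $\beta d\ne\beta$.

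Now take a node $\Gamma'\ni\beta$ of level so low that $d$ and $f$ both move $\Gamma'$, and $[h,d]$ moves some node of that level. Let $1<y\in\operatorname{rst}(\Gamma')$. Since $y$ fixes all nodes of that level, $[h,d^y]\ne1$. Thus $d,d^y\in Y_h$. By Lemma 4.1, $f$ commutes with $y$. This is impossible, because $f$ moves $\Gamma'$. ∎

Let $\mathcal B$ be the family of non-abelian subgroups $B$ of the form $C^2(Y_h)$ such that every conjugate of $B$ either equals $B$ or centralizes $B$. This family is uniformly definable in the language of groups. For $\Gamma\in T_0$ put $B(\Gamma)=C^2(\operatorname{rst}(\Gamma))$.

**Lemma 4.6.**

1. *For $\Gamma\in T_0$, we have $B(\Gamma)\in\mathcal B$ and $N_G(B(\Gamma))=\operatorname{st}(\Gamma)$.*
2. *Every $B\in\mathcal B$ contains $B(\Gamma)$ for some $\Gamma\in T_0$, and then $\operatorname{st}(\Gamma)\le N_G(B)$.*
3. *We have $f\perp_Xg$ if and only if each $B\in\mathcal B$ is normalized by $f$ or by $g$.*
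4. *In Case N, $\mathcal B$ has no minimal member. In Case P its minimal members are the groups $B=B(\xi)$ with $\xi\in X$, and for these $N_G(B)/C(B)\cong G_\xi/Z(G_\xi)$.*

*Proof.* (1) By Lemma 4.5, $B(\Gamma)$ has the form $C^2(Y_h)$. It is non-abelian and is normalized by $\operatorname{st}(\Gamma)$. If $\Gamma g\ne\Gamma$, then $\operatorname{rst}(\Gamma)$ and $\operatorname{rst}(\Gamma g)$ centralize each other. Hence so do their double centralizers $B(\Gamma)$ and $B(\Gamma)^g$. Being non-abelian, these two groups are distinct.

(2) There are $b\in B$ and $\Gamma\in T_0$ satisfying the hypothesis of Lemma 4.3. In Case N, any $b\ne1$ moves some node. In Case P, if $B$ centralized every $\operatorname{rst}(\xi)$, then it would be abelian by equation (1).

If $[b,b^g]\ne1$ then $B^g=B$. So $Y_b\subseteq B$, and Lemma 4.3 gives
$$B(\Gamma)\le C^2(Y_b)\le C^2(B)=B.$$
If $f\in\operatorname{st}(\Gamma)$, then $B\cap B^f$ contains the non-abelian group $B(\Gamma)$, so $B^f=B$.

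(3) The relation $f\perp_Xg$ fails exactly when some $\Gamma\in T_0$ is moved by both elements. Now apply parts 1 and 2.

(4) In Case N, $\Gamma'\subsetneq\Gamma$ implies $B(\Gamma')\le B(\Gamma)$, and the inclusion is strict because the normalizers differ. In Case P, distinct groups $B(\xi)$ are non-abelian and centralize each other, so they are incomparable. The assertions about minimal members now follow from part 2. Finally $C(B(\xi))=C(\operatorname{rst}(\xi))$, so the isomorphism follows from part 1 and equation (1). ∎

**Proof of Theorem B.** By Lemmas 4.4 and 4.6(4), $G$ and $H$ fall under the same case. By Lemmas 4.4 and 4.6(3), one formula of group theory defines $\perp_X$ in both. The kernel of the action on $X$ is $\{f:f\perp_Xf\}$, so $(\bar G,\cdot,\perp_X)$ is uniformly interpretable in the group $G$.

By Proposition 3.1, $\mathfrak C(\bar G)$ is uniformly interpretable too, and so $\mathfrak C(\bar G)\equiv\mathfrak C(\bar H)$. Here the chain is taken to be empty if $\bar G=1$. In Case N this is the required conclusion.

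In the other cases, $\mathfrak C^\circ(G)$ is $\mathfrak C(\bar G)$ with a least point adjoined. In Case A that point has the colours of the trivial group. In Case P its colours are determined by the theory of $G$, by Lemma 4.6(4). Adjoining least points with the same colours preserves elementary equivalence. ∎

## 5. Second-order logic

For $g\in G$, consider the nodes $\Delta$ such that $g$ stabilizes $\Delta$ and moves a child of $\Delta$. These are the nodes $\Delta(\alpha,\alpha g)$ with $\alpha\in\operatorname{supp}g$. Let $M(g)$ be the set of maximal ones. It is an antichain, and by Proposition 3.1 it is uniformly definable from $g$.

**Lemma 5.1.** *Every finite antichain has the form $M(g)$. If $G$ admits gluing, so does every antichain.*

*Proof.* For each $\Gamma$ in the antichain choose $g_\Gamma\in\operatorname{rst}(\Gamma)$ moving a child of $\Gamma$. Let $g$ be obtained by gluing these elements; in the finite case $g$ is their product. Each $\Gamma$ has the form $\Delta(\alpha,\alpha g)$, and each node $\Delta(\alpha,\alpha g)$ is contained in some $\Gamma$. ∎

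For a node $\Gamma$ and an antichain $\mathcal A$, let $\delta(\Gamma,\mathcal A)$ be the least level of a join of $\Gamma$ with a member of $\mathcal A$ disjoint from $\Gamma$, when such a least level exists. Say that antichains $\mathcal A_0,\dots,\mathcal A_n$ *code* the relation
$$\{(\delta(\Gamma,\mathcal A_1),\dots,\delta(\Gamma,\mathcal A_n)):\Gamma\in\mathcal A_0\text{ and all entries are defined}\}.$$

**Lemma 5.2.** *Let $n\ge1$. Every set $E$ of strictly decreasing $n$-tuples of non-least levels is coded by antichains. They can be chosen finite if $E$ is finite.*

*Proof.* Let $s$ range over the strictly decreasing finite sequences of non-least levels, and write $s|m$ for the initial segment of length $m$.

Choose points recursively, starting from an arbitrary $\alpha_\varnothing$. If $s$ is obtained by appending $k$ to $r$, choose $\alpha_s,\beta_s$ so that $\alpha_r,\alpha_s,\beta_s$ lie in three different children of one node of level $k$. Also choose nodes $\Gamma_s\ni\alpha_s$ and $\Gamma'_s\ni\beta_s$ of level less than $k$.

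The ultrametric inequality gives, for each position $p$ of $s$,
$$v(\alpha_{s|(p-1)},\alpha_s)=v(\alpha_{s|(p-1)},\beta_s)=s_p.$$
It follows that
$$v(\alpha_s,\beta_{s|m})=s_m,\tag{2}$$
and that if $s$ and $u$ first differ at a position $p$ common to both, then
$$v(\alpha_s,\alpha_u)=v(\alpha_s,\beta_u)=\max(s_p,u_p).\tag{3}$$
Each distance in (2) and (3) exceeds the levels of the two corresponding chosen nodes. So those nodes are disjoint, and the distance is the level of their join.

Put
$$\mathcal A_0=\{\Gamma_s:s\in E\},\qquad\mathcal A_m=\{\Gamma'_{s|m}:s\in E\}\quad(1\le m\le n).$$
These are antichains, by (3) and the same calculation for $v(\beta_s,\beta_u)$.

Let $s\in E$. By (2), the join of $\Gamma_s$ and $\Gamma'_{s|m}$ has level $s_m$. For any other $\Gamma'_u\in\mathcal A_m$, the sequences $s,u$ first differ at some $p\le m$. By (3), the join then has level at least $s_p\ge s_m$. Hence $\delta(\Gamma_s,\mathcal A_m)=s_m$, and the antichains code $E$. ∎

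**Proof of Theorem C.** Split an $n$-ary relation on $K$ into finitely many pieces, according to the order pattern of a tuple and according to which entries equal the least level. Each piece is specified by a set of strictly decreasing tuples of non-least levels. (If all entries are least, it is specified by a truth value, which we code by whether a group element is $1$.)

By Lemmas 5.1 and 5.2 there is therefore, for each $n$, a fixed formula that defines *every* $n$-ary relation on $K$ as its parameters range over $G$. So second-order quantifiers over $\mathfrak C_\ell(G)$ translate uniformly into first-order quantifiers over $G$. This gives the strengthening of Theorem A.

For Theorem B, apply the same argument to $(\bar G,\cdot,\perp_X)$. Each of its antichains corresponds to an antichain $M(g)$ of $G$, and so equals $M(\bar g)$. Adjoining least points with the same colours also preserves $\equiv_2$, by the splitting of relations just described.

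Finally let $G=\operatorname{Aut}(\Omega)$. The children of a node $\Delta$ are isomorphic chains, so every automorphism of $\pi(\Delta)$ lifts. Thus
$$G_\Delta=\operatorname{Aut}(\pi(\Delta)).\tag{4}$$
Such a group is not of type III. Otherwise we could restrict a point stabilizer element that is non-trivial on $(\sigma,\sigma t)$ to that interval, extend it by the identity, and obtain an automorphism not commuting with $t$. Since type II groups have trivial centre, $\mathfrak C^\circ(G)=\mathfrak C(G)$ except in Case A.

In Case A we claim that the least component is isomorphic to $Z(G)$, so that its colours are again determined by the theory of $G$. We have $Z(G)\le C(A)=A$, and by transitivity the restriction map $Z(G)\to G_\xi$ is injective. By Lemma 2.2(2) and regularity, each element of $G_\xi$ is induced by some $a\in\operatorname{rst}(\xi)$. The conjugate $a^g$ depends only on $\xi g$. Gluing these conjugates gives a central element that agrees with $a$ on $\xi$. This proves the claim. ∎

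Glass and Wilson observed, under their hypotheses, that if $G$ has decidable theory then so does its spine. In fact the spine must then be finite.

**Corollary 5.3.** *An ample group with infinite spine has undecidable theory in the language of groups.*

*Proof.* Apply the coding formulas to $\bar G$. They give a uniformly definable family of structures, each consisting of a non-empty set of levels with a binary relation. By the finite cases of Lemmas 5.1 and 5.2, this family includes a copy of every finite such structure.

If the theory of $G$ were decidable, the sentences true throughout the family would form a recursive set. This set would contain all valid sentences and no sentence with a finite counterexample. By Trakhtenbrot's inseparability theorem for one binary relation (see [BGG]), no such recursive set exists. ∎

## 6. Classification and rigidity

Let $K$ be a non-empty chain, and let $C_k\in\{\mathbb Z,\mathbb Q,\mathbb R\}$ for $k\in K$. Order $\Omega=\bigoplus_kC_k$ by the greatest differing coordinate $v(\alpha,\beta)$. Let $W$ be the group of order-automorphisms preserving $v$.

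Equivalently, $W$ consists of the order-automorphisms that preserve each convex equivalence relation $v\le k$. So $W$ is an ℓ-permutation group. It contains the translations, so it is transitive.

The closed balls $\{\beta:v(\alpha,\beta)\le k\}$ and the open balls $\{\beta:v(\alpha,\beta)<k\}$ are o-blocks. We may apply any automorphism of $C_k$ to the $k$th coordinate inside one closed ball of radius $k$, and fix all points outside that ball. So the group induced on the open balls of radius $k$ in that ball is $\operatorname{Aut}(C_k)$, which is o-primitive. Hence the nodes are the closed balls, the spine is $K$, the components are the groups $\operatorname{Aut}(C_k)$, and $W$ is ample. Gluing preserves $v$, so $W$ admits gluing.

**Lemma 6.1.** *If $K$ is well-ordered and $C_k\ne\mathbb Q$ except possibly at a greatest $k$, then $W=\operatorname{Aut}(\Omega)$.*

*Proof.* We show by induction on $k$ that every automorphism preserves the relation $v\le k$. This is trivial for a greatest $k$. Otherwise, the relation $v<k$ is invariant by induction. The quotient chain is an ordered union of copies of $C_k$, one for each class of $v\le k$.

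Two points of the quotient lie in the same copy exactly when the closed interval between them is Dedekind complete. Indeed $\mathbb Z$ and $\mathbb R$ are Dedekind complete, while a copy has no supremum in the quotient, because no copy has an endpoint. So $v\le k$ is invariant. ∎

**Proof of Theorem D.** Equivalence as ℓ-groups implies equivalence as groups. So it suffices to prove the forward implications for groups and the converses for ℓ-groups.

In part 1 the forward implication follows from Theorem C. For part 2, the one-point chain is the only chain in the list with trivial group, so we may set it aside. By Lemma 6.1, $\operatorname{Aut}(\mathbb Q^i\times\mathbb Z^{(\mu)})$ has spine $\mu+i$. Its first $\mu$ components are $\mathbb Z$, and if $i=1$ the last is the non-abelian group $\operatorname{Aut}(\mathbb Q)$. Theorem C therefore gives $i=j$ and $\mu\equiv_2\nu$.

For the converses, second-order equivalent finite chains are isomorphic, so suppose that $K$ is infinite. Then $|\mathbb Z^{(K)}|=|K|$. For an ℓ-group sentence $\sigma$, the assertion $W_K\models\sigma$ is equivalent to the following statement about $(K,<)$:

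> There are a copy $Z$ of $(\mathbb Z,<,0)$ on a subset of $K$ and a function $e:K\times K\to Z$ such that $a\mapsto e(a,\cdot)$ is a bijection from $K$ onto the set of finitely supported functions $K\to Z$. Moreover $\sigma$ holds when its variables range over the permutations of $K$ that preserve the order and the function $v$ transported by this bijection.

Finiteness and being a copy of $(\mathbb Z,<,0)$ are second-order properties, and the group and lattice operations on permutations are definable. So this is a second-order sentence that does not depend on $K$. Hence $K\equiv_2L$ implies $W_K\equiv W_L$.

By Lemma 6.1 this also proves the converse in part 2 when $i=0$. For $i=1$ use the same sentence, with an additional copy of $\mathbb Q$ to supply the dominant coordinate. ∎

Fraïssé conjectured that second-order equivalent countable ordinals are equal. Marek [Ma] showed that this holds if $V=L$, and fails in a forcing extension obtained by collapsing an inaccessible cardinal; see also [SVW, §1].

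**Corollary 6.2.** *The statement "countable transitive chains with elementarily equivalent automorphism groups are isomorphic" is equivalent to this conjecture of Fraïssé. So it is independent of ZFC, provided that an inaccessible cardinal is consistent.*

*Proof.* Combine Theorem D(2) with Morel's theorem. Different pairs $(i,\mu)$ give non-isomorphic chains, since their coloured spines differ. ∎

Call an ordinal $\mu>0$ *categorical* if every chain second-order equivalent to $\mu$ is isomorphic to it. All non-zero recursive ordinals are categorical, and so is $\omega_1$. The case $\mu=1$ of part 1 below is (R).

**Corollary 6.3.** *Let $\mu$ be categorical and let $\Lambda$ be any transitive chain.*

1. *If $\operatorname{Aut}(\Lambda)\equiv\operatorname{Aut}(\mathbb R^{(\mu)})$ as groups, then $\Lambda\cong\mathbb R^{(\mu)}$.*
2. *If $\operatorname{Aut}(\Lambda)\equiv\operatorname{Aut}(\mathbb Z^{(\mu)})$ as ℓ-groups, then $\Lambda\cong\mathbb Z^{(\mu)}$.*

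*Proof.* Let $C$ be $\mathbb R$ or $\mathbb Z$ respectively. By Theorem C and Lemma 6.1, the spine of $\operatorname{Aut}(\Lambda)$ is $\mu$, and every component is equivalent to $\operatorname{Aut}(C)$ in the relevant language.

It follows that $\pi(\Delta)\cong C$ for every node $\Delta$. In part 1 this follows from (4) and (R). In part 2 the component is abelian, hence of type I, and it has a least positive element.

Fix $\lambda\in\Lambda$, and put $\Lambda_k=\{\lambda':v(\lambda,\lambda')<k\}$ for $k\le\mu$. We construct compatible isomorphisms $\Lambda_k\to C^{(k)}$ by recursion, starting from $\Lambda_0=\{\lambda\}$. The node $\Lambda_{k+1}$ is a $C$-indexed ordered union of copies of its child $\Lambda_k$. Index them so that $\Lambda_k$ has index $0$; the isomorphism then extends to $\Lambda_{k+1}$. At limit ordinals take unions. Finally $\Lambda_\mu=\Lambda$. ∎

## 7. The remaining hypotheses cannot be omitted

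**Ampleness is needed for both groups.** The group $G=\operatorname{Aut}(\mathbb Z\times\mathbb R)$ is abundant and has two levels. Let $H$ be a non-principal ultrapower of $G$ over $\mathbb N$, acting on $\mathbb Z^*\times\mathbb R^*$. It is a transitive ℓ-permutation group, $H\equiv G$, and every non-degenerate interval supports a non-identity element of $H$. The preimages of the infinitely many convex subgroups of $\mathbb Z^*$ are o-blocks. So $H$ has infinite spine.

**The central quotient in Theorem B is needed, even for isomorphic abundant groups.** Let $D=\{2^n:n\ge0\}$. Let $M\le\mathbb Z^{\mathbb Z}$ be generated by the shifts of the characteristic functions of $\{0\}$ and of $D$. Distinct shifts of $D$ have finite intersection. It follows that $M$ is a free $\mathbb Z[t^{\pm1}]$-module of rank 2, where $t$ acts as the shift. It also follows that $M$ is a sublattice: if $f$ differs in finitely many places from $\sum c_i\chi_{D+i}$, then $f\vee0$ differs in finitely many places from $\sum\max(c_i,0)\chi_{D+i}$.

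So the maps $(n,m)\mapsto(n+k,\,m+f(n))$, with $k\in\mathbb Z$ and $f\in M$, form an abundant ℓ-permutation group $G$ on $\mathbb Z\times\mathbb Z$ with least component $\mathbb Z$. As an abstract group, $G\cong\mathbb Z^2\operatorname{wr}\mathbb Z$. The restricted wreath product $H=(\mathbb Z+\mathbb Z\sqrt2)\operatorname{wr}\mathbb Z$ is abundant and is isomorphic to the same abstract group. Its least component is $\mathbb Z^2\not\equiv\mathbb Z$. Hence $\mathfrak C(G)\not\equiv\mathfrak C(H)$.

**Closure under the lattice operations is needed in Theorem B.** The group $\mathbb Z\operatorname{wr}\mathbb Z$ acts abundantly on $\mathbb Z\times\mathbb Z$ with two levels. For a transcendental real $\theta>1$, it also acts faithfully and transitively on $\mathbb Z[\theta^{\pm1}]\subseteq\mathbb R$, through the maps $x\mapsto x+1$ and $x\mapsto\theta x$. The translations alone act o-primitively. So this action has one level, and it satisfies the ampleness condition trivially.

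**Gluing is needed in Theorem C.** Let $K$ be uncountable. Take a countable elementary substructure $(H,\Lambda,K')$ of the three-sorted structure $(W_K,\mathbb Z^{(K)},K)$, equipped with the ℓ-group operations, the action, the orders and $v$. Inside each closed ball of $\Lambda$, the open balls of the same radius still form a copy of $\mathbb Z$. So, as in §6, the nodes of $H$ are the closed balls and its spine is $K'$. By elementarity $H$ is ample and $H\equiv W_K$. But $K'$ is countable, so $K'\not\equiv_2K$.
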